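# On the secant varieties of Segre varieties which are defined by flattenings

Claude

*Autonomous unpublished manuscript*

*Abstract:* Let $\mathbb X$ be a Segre variety whose secant variety $\sigma_s(\mathbb X)$ does not fill the ambient space. We determine exactly when $\sigma_s(\mathbb X)$ is the zero set of the $(s+1)\times(s+1)$ minors of all the flattenings. This is known to hold for $s\le 2$. For $s=3$ it holds if and only if at most two factors have dimension $>1$. For $s\geq4$ it holds precisely in the following cases:

- the unbalanced range of Catalisano, Geramita and Gimigliano;
- $\mathbb X=\mathbb P^1\times\mathbb P^m\times\mathbb P^n$;
- $\mathbb X=\mathbb P^1\times\mathbb P^1\times\mathbb P^n\times\mathbb P^n$ and $s=2n+1$;
- $\mathbb X=\mathbb P^1\times\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ and $s=4$.

We also decide when the minors generate the ideal, for all $\mathbb X$ and $s$ except $\sigma_3((\mathbb P^1)^k)$ with $k\geq5$.

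## 0. Introduction.

Let $\mathbb X\subset\mathbb P^M$ be the Segre embedding of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_t}\times\mathbb P^n$, with $1\le n_1\le\dots\le n_t\le n$, and put $N=\prod_{i=1}^t(n_i+1)-1$. Dividing the factors into two groups turns a tensor into a matrix, called a *flattening*. The $(s+1)\times(s+1)$ minors of these matrices are the simplest equations of $\sigma_s(\mathbb X)$. We ask when no others are needed.

Catalisano, Geramita and Gimigliano [CGG, Theorem 2.4] proved that the minors of one flattening generate the ideal of $\sigma_s(\mathbb X)$ when $s\geq N-\sum n_i+1$. Landsberg and Weyman [LW] proved that two flattenings suffice for $\mathbb P^1\times\mathbb P^m\times\mathbb P^n$ and every $s$; see [CDS] for arbitrary characteristic. For $s=2$ the minors always generate the ideal. This was conjectured in [GSS], proved set-theoretically in [LM], and proved in full by Raicu [R]. For $s=3$, Qi [Q] showed that the minors together with Strassen's equations define $\sigma_3(\mathbb X)$ as a set. The known ideals and Cohen–Macaulay cases are surveyed in [O].

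Each of these results concerns a particular range of $s$ or a particular family of products. Here we treat all products and all $s$. Even for a fixed unbalanced product, the answer need not be monotone in $s$.

**Example 0.1:** Let $\mathbb X=\mathbb P^1\times\mathbb P^1\times\mathbb P^1\times\mathbb P^n$, $n\geq5$. The minors generate the ideal for $s\geq5$ by [CGG], and for $s=2$ by [R]. We will see that they also generate it for $s=3$, while for $s=4$ they do not even have the right zero set.

In the second section we find the ideals, and their minimal free resolutions, in the last two cases of the abstract. In particular $\sigma_{2n+1}(\mathbb P^1\times\mathbb P^1\times\mathbb P^n\times\mathbb P^n)$ is a complete intersection of two determinants. This answers the second question of [CGG, Example 2.10].

In the third section we prove that for $s\geq4$ there are no further cases (Theorem 3.4). So for $s\geq4$, whenever the minors define the secant variety as a set, they generate its ideal and the variety is arithmetically Cohen–Macaulay.

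The last section deals with $s=3$ (Theorem 4.4), where the two questions have different answers. The set-theoretic classification is again complete. The ideal-theoretic one omits the family $(\mathbb P^1)^k$, $k\geq5$, which our arguments do not decide.

## 1. Preliminaries.

We work over $\mathbb C$, and in proofs we use affine cones.

A *format* is a list $a=(a_1,\dots,a_k)$ of dimensions $a_i=\dim V_i$. The order is immaterial and entries equal to $1$ are discarded. We say that $a$ *contains* $a'$ if $a'$ is obtained by lowering entries of $a$. Put
$$\Pi(a)=\prod a_i,\qquad \Sigma(a)=\sum(a_i-1).$$
Let $\sigma_s(a)\subset V_1\otimes\dots\otimes V_k$ be the closure of the set of sums of $s$ decomposable tensors, and let $I_s(a)$ be its ideal. Let $J_s(a)\subset I_s(a)$ be the ideal generated by the $(s+1)\times(s+1)$ minors of all flattenings, and let $F_s(a)$ be its zero set.

**Definition 1.1:** Fix $s$. A format $a$ is *good* if $F_s(a)=\sigma_s(a)$, and *bad* otherwise. A flattening of size $P\times Q$ is *active* if $P,Q>s$. It is *inner* if each of its two groups has at least two factors.

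We collect the known results on secant varieties that we use.

**Proposition 1.2:**

1) ([CGG, Lemmas 2.2 and 2.3, Theorem 2.4]) *If $a=(b,a_k)$ and $s\geq\Pi(b)-\Sigma(b)$, then $\sigma_s(a)$ is the variety of $\Pi(b)\times a_k$ matrices of rank $\le s$.*

2) ([LW, Theorem 1.1]) *If $a=(2,a_2,a_3)$, then $I_s(a)=J_s(a)$, and $\sigma_s(a)$ has rational singularities, hence is Cohen–Macaulay.*

3) ([AOP]; see [CGG, Remark 2.11]) *For $m\geq2$, $\sigma_{2m-1}(2,2,m,m)$ has codimension $2$. The variety $\sigma_4(2,2,3,3)$ has codimension $8$.*

4) ([S]; see [LW, Theorem 1.3]) *The variety $\sigma_4(3,3,3)$ is a hypersurface. For three factors of dimension $\geq3$, the ideal $I_3$ contains the module of quartics $S_{211}V_1^*\otimes S_{211}V_2^*\otimes S_{211}V_3^*$ (Strassen's equations).*

5) ([Q]) *Let all $a_i\le3$ and $T\in F_3(a)$. If $T$ satisfies Strassen's equations for every grouping $V_i\otimes V_j\otimes\bigotimes_{l\ne i,j}V_l$, then $T\in\sigma_3(a)$.*

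The next lemma is the easy direction of the inheritance principle of [LM].

**Lemma 1.3:** *Let $a$ contain $a'$. If $a$ is good, so is $a'$. If $I_s(a)=J_s(a)$, then $I_s(a')=J_s(a')$.*

*Proof:* Choose subspaces $V_i'\subset V_i$ and projections $V_i\to V_i'$. The induced inclusion and projection of tensor spaces preserve $\sigma_s$, and they pull minors back to linear combinations of minors. Their composite on the smaller space is the identity. Both statements follow. ∎

**Lemma 1.4:** *Put*
$$\alpha(a)=\Pi(a)-s(\Sigma(a)+1),\qquad \beta(a)=\sum(P-s)(Q-s),$$
*where the sum runs over the active flattenings, taken up to transposition, and $P\times Q$ is the size. If $a$ is good, then $\alpha(a)\le\beta(a)$.*

*Proof:* The codimension of $\sigma_s(a)$ is at least $\alpha(a)$. The set $F_s(a)$ is an intersection of irreducible cones of codimensions $(P-s)(Q-s)$, so its codimension is at most $\beta(a)$. ∎

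We also use standard facts on generic determinantal ideals (see [BV]). They are prime and perfect, and Gorenstein when the matrix is square. If the sum of two homogeneous perfect ideals has codimension equal to the sum of their codimensions, then by the acyclicity lemma it is perfect, and the tensor product of the two minimal free resolutions is its minimal free resolution.

## 2. The main idea: intersecting two flattenings.

**Example 2.1:** A tensor of format $(2,2,3,3)$ has two flattenings of size $6\times6$. For each of them, having rank $\le4$ is a condition of codimension $4$, and $\sigma_4$ has codimension $4+4$. Suppose that the intersection of the two determinantal varieties is irreducible of codimension $8$ and generically reduced. Then it is Cohen–Macaulay, hence reduced, and the minors generate $I_4$. (This way of proving primeness is also used in [LW].)

To verify such properties, let $A,B,C,U$ have dimensions $2,2,m,h$, and regard a tensor as a linear map $T:A\otimes B\otimes C\to U$. Fix $r\geq1$. Let $D_A$ and $D_B$ be the determinantal varieties on which the flattenings
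$$A\otimes C\to B^*\otimes U,\qquad B\otimes C\to A^*\otimes U$$
have kernels of dimension $\geq r$. Let $Z=D_A\cap D_B$, as a scheme.

Put $G=\mathrm{Gr}(r,A\otimes C)\times \mathrm{Gr}(r,B\otimes C)$. Let $\tilde Z$ be the scheme of triples $(T,L,L')$, with $(L,L')\in G$, defined by
$$T(L\otimes B)=T(A\otimes L')=0.$$
It is the fibre product of the usual desingularizations of $D_A$ and $D_B$. So $\tilde Z\to Z$ is surjective, it is an isomorphism over the open set where both kernels have dimension exactly $r$, and its other fibres have positive dimension.

Let $G_e\subset G$ be the locus where $R=(L\otimes B)\cap(A\otimes L')$ has dimension $e$, and let $\tilde Z_e$ be its preimage in $\tilde Z$. Then
$$\dim\tilde Z_e=\dim G_e+h(4m-4r+e).\tag{1}$$
The open subscheme $\tilde Z_0$ is a vector bundle over $G_0$, so it is smooth and irreducible.

**Lemma 2.2:**

i) *If $r=1$, then $G_e=\emptyset$ for $e\geq2$, and $G_1\cong\mathbb PA\times\mathbb PB\times\mathbb PC$ consists of the pairs $L=\langle x\otimes z\rangle$, $L'=\langle y\otimes z\rangle$.*

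ii) *If $r=2$ and $m=3$, then $\dim G_1\le12$, $\dim G_2\le9$, $G_3=\emptyset$ and $\dim G_4\le2$.*

*Proof:* A tensor $w\in A\otimes B\otimes C$ lies in $R$ if and only if $w(B^*)\subset L$ and $w(A^*)\subset L'$. If $r=1$ and $w\ne0$, this forces $w=x\otimes y\otimes z$, which gives i).

For ii), call $(\dim w(A^*),\dim w(B^*))$ the type of $w$, and count the triples $([w],L,L')$ with $w\in R$. Type $(2,2)$ gives $11$ parameters. Types $(2,1)$ and $(1,2)$ give $6+4$, and type $(1,1)$ gives $4+4+4$. Hence $\dim G_1\le12$. Now let $e\geq2$.

Suppose first that $R$ contains a $w$ of type $(2,2)$. Then $w$ determines $L$ and $L'$, and
$$R\cong\{(\phi,\psi)\in \mathrm{End}A\times\mathrm{End}B:\ (\phi\otimes1\otimes1)w=(1\otimes\psi\otimes1)w\}.$$
A space of singular $2\times2$ matrices has a common kernel or a common image line. So $w(C^*)\subset A\otimes B$ contains an invertible matrix, which we take to be the identity. Then $R$ is isomorphic to the centralizer of $w(C^*)$. Thus $e=1,2,4$ according as $\dim w(C^*)=3,2,1$. In the second case $[w]$ depends on $2+7=9$ parameters. In the third, $L=A\otimes z$ and $L'=B\otimes z$ depend on $2$ parameters.

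Otherwise, since $R$ is irreducible, we may assume by symmetry that $\dim w(B^*)\le1$ for all $w\in R$. Then $R$ is a space of singular matrices in $L\otimes B$. So $e=2$, and there are two possibilities.

- $R=u\otimes B$ with $u\in L$. Then $L'\supset B\otimes u(A^*)$, so $u=x\otimes z$ and $L'=B\otimes z$. This gives $3+4=7$ parameters.
- $R=L\otimes y$. Let $C_0\subset C$ be minimal with $L\subset A\otimes C_0$. Then $L'\supset y\otimes C_0$, so $\dim C_0$ is $1$ or $2$. In either case there are $2+1+4=7$ parameters. ∎

**Theorem 2.3:**

1) *For every $n\geq1$, the ideal of $\sigma_{2n+1}(\mathbb P^1\times\mathbb P^1\times\mathbb P^n\times\mathbb P^n)$ is generated by the determinants of the two flattenings $(\mathbb P^1\times\mathbb P^n)\times(\mathbb P^1\times\mathbb P^n)$, which form a regular sequence.*

2) *The ideal of $\sigma_4(\mathbb P^1\times\mathbb P^1\times\mathbb P^2\times\mathbb P^2)$ is generated by the $72$ minors of size $5$ of the two $6\times6$ flattenings.*

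*In both cases the variety is arithmetically Gorenstein, and its minimal free resolution is the tensor product of those of the two determinantal varieties.*

*Proof:* Take $h=m$, with $(r,m)=(1,n+1)$ or $(2,3)$, and $s=2m-r$. Each of $D_A,D_B$ has codimension $r^2$. So every component of $Z$ has dimension at least $4m^2-2r^2=\dim\tilde Z_0$.

Lemma 2.2 gives $\dim G_e+me<\dim G$ for all $e\geq1$. Indeed, for $r=1$ this reads $2m+1<4m-2$, and for $r=2$ the left side is at most $15<16$. By (1), $\dim\tilde Z_e<\dim\tilde Z_0$.

Hence $Z$ is irreducible of codimension $2r^2$, and the fibre over its general point is finite and lies in $\tilde Z_0$. So $Z$ is generically smooth. As a proper intersection of $D_A$ and $D_B$, it is Gorenstein with the stated resolution, and therefore it is reduced. It contains $\sigma_s$, which has the same dimension by Proposition 1.2, 3). Thus $Z=\sigma_s$ as schemes. ∎

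**Remark 2.4:** The degrees of these varieties are $(2n+2)^2$ and $105^2=11025$, respectively. The case $n=1$ of part 1) was known; see [CGG, Example 2.10].

## 3. The classification for $s\geq4$.

Throughout this section $s\geq4$. By Lemma 1.3 we can study good formats through their smallest subformats having an active inner flattening. We first exclude some particular formats.

**Lemma 3.1:** *The formats in the following table are bad for the indicated $s$. So is $(2,2,2,2,2,2)$ for $s=6$.*

| format | $s$ | $\alpha$ | $\beta$ |
|---|---|---|---|
| $(2,2,m,m)$, $m\geq4$ | $2m-2$ | $2m+2$ | 8 |
| $(2,2,m,m+1)$, $m\geq3$ | $2m-1$ | $2m+2$ | 6 |
| $(2,2,2,4)$ | 4 | 4 | 0 |
| $(2,3,3,3)$ | 5 | 14 | 12 |
| $(2,3,3,4)$ | 7 | 9 | 2 |
| $(2,3,3,5)$ | 8 | 10 | 2 |
| $(2,3,4,5)$ | 9 | 21 | 3 |
| $(2,3,4,6)$ | 11 | 12 | 1 |
| $(3,3,3,3)$ | 7 | 18 | 12 |
| $(3,3,3,3)$ | 8 | 9 | 3 |
| $(3,3,4,4)$ | 11 | 23 | 2 |
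| $(2,2,2,2,4)$ | 7 | 8 | 4 |
| $(2,2,2,3,3)$ | 7 | 16 | 2 |
| $(2,2,2,2,2,2)$ | 7 | 15 | 10 |

*Proof:* In each row $\alpha>\beta$, so Lemma 1.4 applies.

For the last assertion, consider the tensors $e_0\otimes T_0+e_1\otimes T_1$, where $T_0\in(\mathbb C^2)^{\otimes5}$ is arbitrary and $T_1\in\sigma_2(2,2,2,2,2)$. Their flattenings have rank at most $4+2=6$. They form a variety of dimension $32+12=44$, whereas $\dim\sigma_6\le42$. ∎

**Lemma 3.2:** *Let $a$ be good, and minimal among the formats having an active inner flattening. Then $a=(2,2,m,m)$, where either $m\geq3$ and $s=2m-1$, or $m=3$ and $s=4$.*

*Proof:* Write $a=(b,b')$ according to this flattening, and put $P=\Pi(b)$, $Q=\Pi(b')$. Obtain $u$ from $b$, and $v$ from $b'$, by lowering one largest entry by $1$. Put $p=\Pi(u)$, $q=\Pi(v)$, and assume $p\geq q$.

Since $s\geq4$, neither $b$ nor $b'$ is $(2,2)$. So $u$ and $v$ still have at least two entries, and minimality gives
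$$p\le s<P\le2p,\qquad q\le s<Q\le2q.$$
The largest entry $c$ of $b$ satisfies $c\le2(c-1)\le p\le s$, and similarly for $b'$. Hence a proper subformat of $a$ has no active flattening at all. Put $\Sigma=\Sigma(a)$. Lemmas 1.3 and 1.4, applied to $(u,b')$ and $(b,v)$, give
$$pQ\le s\Sigma,\qquad qP\le s\Sigma.\tag{2}$$
In particular $\Sigma>p$.

Put $\varepsilon(u)=\Pi(u)-2\Sigma(u)$. We have $\varepsilon(x,y)=(x-2)(y-2)$ and $\varepsilon(2,2,2)=2$, and $\varepsilon$ strictly increases when a format with at least three entries is enlarged. So $\varepsilon(u),\varepsilon(v)\geq0$. Since $\Sigma=\Sigma(u)+\Sigma(v)+2$,
$$0<2(\Sigma-p)=4-(p-q)-\varepsilon(u)-\varepsilon(v).\tag{3}$$
Thus $\varepsilon(u),\varepsilon(v)\le2$, and the possibilities for $(u,b)$, and likewise for $(v,b')$, are these:

| $u$ | $\varepsilon(u)$ | $b$ |
|---|---|---|
| $(2,x)$ | 0 | $(2,x+1)$; also $(2,2,2)$ if $x=2$; also $(3,3)$ if $x=3$ |
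| $(3,3)$ | 1 | $(3,4)$ |
| $(3,4)$ | 2 | $(3,5)$, $(4,4)$ |
| $(2,2,2)$ | 2 | $(2,2,3)$, $(2,2,2,2)$ |

*Case $\Sigma=p+2$.* By (3), $u=v=(2,x)$. Up to exchanging $b$ and $b'$, there are three possibilities.

- $b=b'=(2,m)$ with $m\geq3$. Then $s=2m-2$ or $2m-1$.
- $b'=(3,3)$. Then (2) gives $s\geq7$. So $a=(2,3,3,4)$ with $s=7$, or $a=(3,3,3,3)$ with $s=7,8$.
- $b'=(2,2,2)$. Then (2) gives $s\geq6$. So $a=(2,2,2,2,2,2)$ with $s=6,7$.

*Case $\Sigma=p+1$.* By (2), $p(Q-s)\le s<2p$, so $Q=s+1$. By (3), $p-q\le2$.

- If $p=q$, then also $P=s+1$. This excludes $\{u,v\}=\{(3,4),(2,6)\}$ and $\{(2,2,2),(2,4)\}$, for which $P\neq Q$. So $u=v=(3,3)$, and $a=(3,3,4,4)$ with $s=11$.
- If $p=q+1$, then $(u,v)=((3,3),(2,4))$ or $((2,5),(3,3))$. So $a=(2,3,4,5)$ with $s=9$, or $a=(2,3,4,6)$ with $s=11$.
- If $p=q+2$, then $u=(2,x+1)$ and $v=(2,x)$. Since $Q>p$, we have $b'=(3,3)$ or $(2,2,2)$. So $a=(2,3,3,5)$ with $s=8$, or $a$ is $(2,2,2,2,4)$ or $(2,2,2,3,3)$ with $s=7$.

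Lemma 3.1 eliminates all of these except the ones in the statement. ∎

**Lemma 3.3:** *The conclusion of Lemma 3.2 holds for every good format having an active inner flattening.*

*Proof:* By Lemmas 1.3 and 3.2, every such format contains $a^0=(2,2,m,m)$, where $m$ is determined by $s$ as in Lemma 3.2. It suffices to show that the three smallest enlargements of $a^0$ are bad.

The format $(2,2,m,m+1)$ is bad by Lemma 3.1. For $s=4$ we use that it contains $(2,2,2,4)$.

The format $(2,2,2,m,m)$ contains $(2,2,2,m-1,m)$. The latter has an active inner flattening of size $2m\times4(m-1)$ but does not contain $a^0$, so it is bad.

For $m\geq4$, the format $(2,3,m,m)$ contains $(2,3,m-1,m)$. This is bad for the same reason, using the flattening of size $2m\times3(m-1)$. For $m=3$ and $s=5$ apply Lemma 3.1. For $m=3$ and $s=4$, the subformat $(3,3,3)$ has no active flattening, so it is bad by Proposition 1.2, 4). ∎

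We can now prove the main result.

**Theorem 3.4:** *Let $\mathbb X\subset\mathbb P^M$ be the Segre embedding of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_t}\times\mathbb P^n$, with $1\le n_1\le\dots\le n_t\le n$, and let $N=\prod_{i=1}^t(n_i+1)-1$. Let $s\geq4$ and suppose that $\sigma_s(\mathbb X)\neq\mathbb P^M$. The following are equivalent:*

1) *the $(s+1)\times(s+1)$ minors of the flattenings define $\sigma_s(\mathbb X)$ as a set;*

2) *these minors generate the ideal of $\sigma_s(\mathbb X)$;*

3) *one of the following holds:*

   i) $s\geq N-\sum_{i=1}^tn_i+1$;

   ii) $\mathbb X=\mathbb P^1\times\mathbb P^m\times\mathbb P^n$;

   iii) $\mathbb X=\mathbb P^1\times\mathbb P^1\times\mathbb P^n\times\mathbb P^n$ *and* $s=2n+1$;

   iv) $\mathbb X=\mathbb P^1\times\mathbb P^1\times\mathbb P^2\times\mathbb P^2$ *and* $s=4$.

*When these conditions hold, $\sigma_s(\mathbb X)$ is arithmetically Cohen–Macaulay.*

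*Proof:* Proposition 1.2, 1) and 2), and Theorem 2.3 show that 3) implies 2) and the last assertion. Clearly 2) implies 1).

Assume 1), and let $a=(b,n+1)$ be the format, so that $\Pi(b)-\Sigma(b)=N-\sum n_i+1$. Since $\sigma_s(\mathbb X)\ne\mathbb P^M$, some flattening is active. If an inner one is active, Lemma 3.3 gives iii) or iv). So suppose that no inner flattening is active. Then $n+1>s$.

If no other entry of $a$ exceeds $s$, the good format $(b,s)$ has no active flattening. Lemma 1.4 gives $s\Pi(b)\le s(\Sigma(b)+s)$, which is i).

If two entries exceed $s$, there are at most three factors, since otherwise an inner flattening would be active. With two factors, i) holds. With three factors, note that $(3,s,s)$ is bad, because $\alpha=s^2-s>0=\beta$. So $n_1=1$, which is ii). ∎

This settles the question throughout the range $4\le s\le N-\sum n_i$, where [CGG, Theorem 2.4] gives dimensions but no equations.

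**Corollary 3.5:** *Let $n\geq N-\sum n_i+1$ and $4\le s\le N-\sum n_i$. Then the minors of the flattenings define $\sigma_s(\mathbb X)$ if and only if $t=2$ and $n_1=1$.*

*Proof:* Here $s\le\min\{n,N\}$, so $\sigma_s(\mathbb X)\ne\mathbb P^M$. Case i) is excluded by the bound on $s$, and cases iii) and iv) by the bound on $n$. ∎

## 4. A particular case: third secant varieties.

Now $s=3$. We first show that Strassen's equations can often be dropped from Qi's theorem. The commutation argument in the proof goes back to [S].

**Lemma 4.1:** *A format with at most two entries $\geq3$ is good.*

*Proof:* Let $T\in F_3(a)$. Replace the $V_i$ by the smallest subspaces whose tensor product contains $T$. These have dimension $\le3$. By Proposition 1.2, 5), it suffices to show that $T$ lies in $\sigma_3$ when regarded as a three-factor tensor in $V_i\otimes V_j\otimes\bigotimes_{l\neq i,j}V_l$. By Proposition 1.2, 2), this holds unless all three flattenings of this three-factor tensor have rank $3$.

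So we may regard $T$ as a multilinear map from $(\mathbb C^2)^l$ to $3\times3$ matrices. Its values span a $3$-dimensional space $\mathcal L$ with no common kernel on either side. We must show that $\mathcal L$ is a limit of spaces spanned by three matrices of rank one.

The induced rational map $(\mathbb P^1)^l\dashrightarrow\mathbb P\mathcal L=\mathbb P^2$ is dominant. Indeed, the closure of its image is irreducible, spans the plane, and contains a line, obtained by varying one argument.

Choose a general point $(x_1,\dots,x_l)$ and bases $x_i,y_i$. For $S\subset\{1,\dots,l\}$, let $T_S$ be the value of $T$ with $y_i$ in the positions $i\in S$ and $x_i$ elsewhere. The $T_i$ are the partial derivatives of $T$, so by dominance $T_\emptyset,T_1,\dots,T_l$ span $\mathcal L$. For disjoint nonempty $S,S'$, the following block matrix is a submatrix of a flattening, and so
$$\operatorname{rank}\begin{pmatrix}T_\emptyset&T_{S'}\\ T_S&T_{S\cup S'}\end{pmatrix}\le3.\tag{4}$$

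Suppose that $\mathcal L$ contains an invertible matrix. By dominance we may assume that $T_\emptyset$ is the identity. Then (4) gives $T_ST_{S'}=T_{S\cup S'}=T_{S'}T_S$. So the $T_i$ commute, and every $T_S$ is a product of them. Thus $\mathcal L$ is spanned by the identity and two commuting matrices. A commuting pair is a limit of simultaneously diagonalizable pairs [MT], and we are done.

Otherwise, by [EH, Theorem 1.1], in suitable bases either $\mathcal L$ is the space of skew-symmetric matrices or its matrices have a common $2\times2$ zero block.

In the skew case choose $i,j$ with $T_\emptyset,T_i,T_j$ independent, and take $S=\{i\}$, $S'=\{j\}$. The upper half of the matrix in (4) has rank $3$. If $v$ spans $\ker T_\emptyset$, then $(v,0)$ is killed by the upper half but not by the lower half. This contradicts (4).

In the remaining case
$$T=\begin{pmatrix}f_0&f_1&f_2\\ g_1&0&0\\ g_2&0&0\end{pmatrix},$$
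where the entries span a $3$-dimensional space of multilinear forms, and $\langle f_1,f_2\rangle$, $\langle g_1,g_2\rangle$ are planes in it.

If these planes differ, we may assume that $f_2=g_2$ and that $f_1,f_2,g_1$ are independent. By dominance, $f_1/f_2$ and $g_1/g_2$ are algebraically independent. So there are $i\ne j$ with $\partial_i(f_1/f_2)\neq0$ and $\partial_j(g_1/g_2)\neq0$ at our general point. For $S=\{i\}$, $S'=\{j\}$, the upper left $4\times4$ minor in (4) is
$$\pm(f_1\partial_if_2-f_2\partial_if_1)(g_1\partial_jg_2-g_2\partial_jg_1)\ne0,$$
a contradiction.

So the planes coincide, and we may assume $g_1=f_1$, $g_2=f_2$. Then $\mathcal L$ is the limit, as $\tau\to0$, of the span of the rank one symmetric matrices $e_1^2$, $(e_1+\tau e_2)^2$, $(e_1+\tau e_3)^2$. ∎

For the ideal we return to the construction of Section 2. This time the intersection of two flattenings has an extra component, which the third flattening removes.

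**Lemma 4.2:** *$I_3(2,2,2,h)=J_3(2,2,2,h)$ for every $h$.*

*Proof:* It suffices to treat $h=3$. Smaller $h$ follow from Lemma 1.3. For larger $h$, consider a highest weight vector for $GL(U)$ in $I_3$. If its partition has at least four rows, it lies in the ideal of $4\times4$ minors of the last flattening. Otherwise it involves only three slices of the tensor, and so it lies in $I_3(2,2,2,3)$.

Use the notation of Section 2 with $r=1$, $m=2$, $h=3$. Now $D_A,D_B$ have codimension $3$ in $\mathbb C^{24}$, and $\tilde Z_0,\tilde Z_1$ both have dimension $18$. So $Z$ is Cohen–Macaulay of pure dimension $18$, and $\tilde Z\to Z$ is an isomorphism at the general point of each component. Let $Z_0,Z_1$ be the closures of the images of $\tilde Z_0,\tilde Z_1$.

For general $(L,L')$ we can identify $A,B$ with $C$ so that $L=L'=\Lambda^2C$. Then $T$ is a triple of binary cubics. A general plane in $\mathbb P^3$ is spanned by three points of the twisted cubic, so $Z_0\subset\sigma_3$.

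*The scheme $Z$ is reduced.* Since $\tilde Z_0$ is smooth, it suffices to check that $D_A$ and $D_B$ are transverse at a general $T\in Z_1$. Write $T_{ijk}\in U$ for the values of $T$ on basis vectors. We may assume that $T_{000}=T_{010}=T_{100}=0$, with the other values general. The conormal spaces of $D_A$ and $D_B$ consist, respectively, of the forms
$$\eta(dT_{000})+\eta'(dT_{010}),\quad\text{where }\ \eta(T_{i0k})+\eta'(T_{i1k})=0\ \text{ for all } i,k,$$
$$\zeta(dT_{000})+\zeta'(dT_{100}),\quad\text{where }\ \zeta(T_{0jk})+\zeta'(T_{1jk})=0\ \text{ for all } j,k,$$
with $\eta,\eta',\zeta,\zeta'\in U^*$. For a common element we have $\eta'=\zeta'=0$, and $\eta=\zeta$ kills the basis $T_{001},T_{101},T_{011}$ of $U$. So it is zero.

Consequently every polynomial vanishing on $\sigma_3\cup Z_1$ lies in $J_3$. It remains to prove that each $f\in I_3$ agrees on $Z_1$ with an element of $J_3$.

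On $G_1=(\mathbb P^1)^3$ let $\mathcal K\subset A\otimes B$ be the bundle with fibre $x\otimes B+A\otimes y$. It fits in an exact sequence
$$0\to\mathcal O(-1,0,0)^2\to\mathcal K\to\mathcal O(1,-1,0)\to0.$$
The variety $\tilde Z_1$ is the vector bundle defined by $T(\mathcal K\otimes z)=0$. Its annihilator is $\xi=\mathcal K(0,0,-1)\otimes U^*$.

Let $\delta$ be the determinant of the map $\mathcal K\otimes(C/\langle z\rangle)\to U$ induced by $T$. It is a section of the pullback of $\mathcal M^{-1}$, where $\mathcal M=\mathcal O(-1,-1,3)$. It has degree $3$ on the fibres, and its divisor is reduced. Where $\delta=0$, the third flattening $A\otimes B\to C^*\otimes U$ also has a kernel, so $T\in\sigma_3$ by Lemma 4.1. Therefore each $f\in I_3$ pulls back to $\delta g$, with $g$ in the graded module $\Gamma=H^0(\tilde Z_1,\mathcal M)$.

We claim that for $j\geq i$ the only nonzero group $H^j(G_1,\Lambda^i\xi\otimes\mathcal M)$ is
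$$H^1(G_1,\xi\otimes\mathcal M)\cong S^2C^*\otimes U^*.$$
Only $i\le3$ matters. Then the degree $3-i$ on the last $\mathbb P^1$ is nonnegative, so it suffices to examine $H^j(\mathbb P^1\times\mathbb P^1,\mathcal K^{\otimes i}(-1,-1))$.

- For $i=0$ there is no cohomology, and for $i=3$ there is none in degrees $j\geq3$.
- For $i=1$ the graded pieces are $\mathcal O(-2,-1)^2$ and $\mathcal O(0,-2)$. They give only a one-dimensional $H^1$.
- For $i=2$ the pieces are copies of $\mathcal O(-3,-1)$, $\mathcal O(-1,-2)$ and $\mathcal O(1,-3)$. None of them has $H^2$.

This proves the claim. By [W, Theorem 5.1.2], $\Gamma$ is the zeroth homology of a complex of free modules whose $p$-th term has generators $H^j(\Lambda^{p+j}\xi\otimes\mathcal M)$ in degree $p+j$. By the claim, the terms with $p<0$ vanish, and $\Gamma$ is generated by its degree one part $\Gamma_1\cong S^2C^*\otimes U^*$. This is irreducible under $SL(C)\times SL(U)$.

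The minors of the third flattening do not all vanish at the general $T\in Z_1$ described above. Hence they pull back to all of $\delta\Gamma_1$. So $J_3$ pulls back onto $\delta\Gamma$, as required. ∎

**Lemma 4.3:** *For $a=(2,2,3,3)$ and $a=(2,2,2,2,3)$, the ideal $I_3(a)$ contains a quartic which is not in $J_3(a)$.*

*Proof:* As in [LM], decompose the space of quartics as
$$\bigoplus\ ([\lambda_1]\otimes\dots\otimes[\lambda_k])^{\mathfrak S_4}\otimes S_{\lambda_1}V_1^*\otimes\dots\otimes S_{\lambda_k}V_k^*.$$
The minors of the flattening given by a subset $S$ correspond to the multiplicity spaces
$$\Big(\bigotimes_{i\in S}[\lambda_i]\Big)^{\rm sgn}\otimes\Big(\bigotimes_{i\notin S}[\lambda_i]\Big)^{\rm sgn}.\tag{5}$$
Put $E=[2,2]$, $H=[3,1]$ and $H'=[2,1,1]$. The normal Klein subgroup $K\subset\mathfrak S_4$ acts trivially on $E$ and on the sign representation. On each of $H$ and $H'\cong\Lambda^2H$ it acts by its three nontrivial characters.

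For $(2,2,3,3)$, Strassen's equations give $S_{211}(V_1^*\otimes V_2^*)\otimes S_{211}V_3^*\otimes S_{211}V_4^*\subset I_3$. Since $H\otimes E=H\oplus H'$, this module has a component of type $(H,E,H',H')$. Only inner flattenings are active, and neither $E\otimes H$ nor $E\otimes H'$ contains the sign representation. So there are no minors of this type.

For $(2,2,2,2,3)$, put $p_\tau=(1+\tau)/2$ for each transposition $\tau$. An invariant killed by $p_\tau^{\otimes k}$ gives quartics whose polarizations vanish at $(w,w,w',w'')$ for all decomposable $w,w',w''$. Such quartics lie in $I_3$.

Let $\ell_\tau\in E$ and $h_\tau\in H$ span the $(-1)$-eigenspaces of $\tau$. Disjoint transpositions act in the same way on $E$. Consider the nonzero element
$$\omega=\ell_{(13)}\ell_{(14)}\otimes(h_{(12)}\wedge h_{(34)})\in S^2E\otimes\Lambda^2H\subset E\otimes E\otimes H\otimes H.$$
Each $p_\tau$ kills one of the four vectors. So every $p_\tau^{\otimes4}$ kills the $\mathfrak S_4$-module generated by $\omega$. Choose an irreducible submodule $[\lambda]$ of it. This has no $K$-invariants, so $[\lambda]$ is $H$ or $H'$, and $\lambda$ has at most three rows. The corresponding invariant in $S^2E\otimes\Lambda^2H\otimes[\lambda]$ thus gives nonzero quartics in $I_3(2,2,2,2,3)$.

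It remains to show that the projection onto $S^2E\otimes\Lambda^2H\otimes[\lambda]$ kills every space (5). We may take $\emptyset\ne S\subset\{1,2,3,4\}$. Sign vectors are $K$-invariant.

- If $S$ contains exactly one of $3,4$, there are no $K$-invariants.
- If $S$ contains both, the $K$-invariants are symmetric in the two copies of $H$.
- If $S$ contains neither, sign vectors occur only for $S=\{1,2\}$, and they lie in $\Lambda^2E$.

In each case the projection is zero. ∎

**Theorem 4.4:** *Let $\mathbb X$ be a Segre variety with at least three factors.*

1) *The $4\times4$ minors of the flattenings define $\sigma_3(\mathbb X)$ as a set if and only if at most two factors of $\mathbb X$ have dimension $>1$.*

2) *Suppose that $\mathbb X$ is not $(\mathbb P^1)^k$ with $k\geq5$. Then these minors generate the ideal of $\sigma_3(\mathbb X)$ if and only if*
$$\mathbb X=\mathbb P^1\times\mathbb P^m\times\mathbb P^n\qquad\text{or}\qquad\mathbb X=\mathbb P^1\times\mathbb P^1\times\mathbb P^1\times\mathbb P^n.$$

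*Proof:* The format $(3,3,3)$ is bad, since $\alpha=6$ and $\beta=0$. Together with Lemmas 1.3 and 4.1, this gives 1).

In 2), sufficiency follows from Proposition 1.2, 2) and Lemma 4.2. Every other format under consideration contains $(3,3,3)$, $(2,2,3,3)$ or $(2,2,2,2,3)$. So necessity follows from 1) and Lemmas 1.3 and 4.3. ∎

**Remark 4.5:** In particular $J_3$ is not radical for $\mathbb P^1\times\mathbb P^1\times\mathbb P^m\times\mathbb P^n$ with $m,n\geq2$, nor for $(\mathbb P^1)^k\times\mathbb P^n$ with $k\geq4$ and $n\geq2$, although its zero set is the secant variety. By [R] and Theorem 3.4, $s=3$ is the only value for which this can happen.
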